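\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{co}[tm]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[tm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\bw}{{\bf w}}
\newcommand{\bb}{\bm{\beta}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Short time kernel asymptotics across the cut locus
for fractional Brownian motion on a Riemannian manifold
\footnote{{\bf Mathematics Subject Classification}: 60G22, 58J65, 60L20, 60F10.
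{\bf Keywords}: fractional Brownian motion, rough path theory, heat kernel, cut locus,
short time asymptotic expansion.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the process obtained by rolling a closed Riemannian manifold along
fractional Brownian motion with Hurst parameter $H$.
For $H>1/2$ we prove that the ratio of its density at time $t$ to the heat kernel
at time $t^{2H}$ has a complete short time expansion, uniformly in both points.
Nothing is assumed about the minimizing geodesics, so the whole cut locus is covered.
The same is true for a class of Gaussian noises with positively correlated increments.
For $1/4<H<1/2$ the expansion holds near the diagonal, but even Varadhan's formula can fail
away from it. On the universal cover of a closed aspherical manifold, that formula holds
for all pairs of points only if the metric is flat.
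\end{abstract}

\section{Introduction}

Let $M$ be a closed Riemannian manifold of dimension $n$, and let $V_1,\dots,V_n$ be the
canonical horizontal vector fields on its orthonormal frame bundle $\pi:O(M)\to M$.
If $w$ is a Brownian motion in $\R^n$, the Stratonovich equation
\begin{equation}\label{sde}
dU_t=\sum_{i=1}^n V_i(U_t)\circ dw^i_t,\qquad X_t=\pi(U_t),
\end{equation}
produces Brownian motion on $M$. Its density is the heat kernel $q_t(x,y)$ of $\Delta/2$.

The short time behaviour of $q_t$ is well understood. Varadhan's formula says that
$t\log q_t(x,y)\to-d(x,y)^2/2$, and off the cut locus there is a complete expansion in powers of $t$.
Probabilistic proofs, which reach hypoelliptic operators as well, are in \cite{bi,ba,wa}.
On the cut locus the power of $t$ changes, and the answer depends on the fine structure
of the set of minimizing geodesics \cite{mol,bbn,it}.
The tool that handles all cases at once is due to Molchanov \cite{mol}; see also \cite{hsu,lu,ns}.
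It uses the Markov property at time $t/2$ to write $q_t(x,y)$ as a Laplace integral over midpoints.

Now let $w$ be a fractional Brownian motion (fBm) with Hurst parameter $H>1/4$, and read
(\ref{sde}) as a Young or rough differential equation (RDE).
This definition of fBm on $M$ was proposed by Baudoin and Coutin \cite{bc}.
For equations on $\R^n$ the following is known.
Baudoin and Ouyang \cite{bo} expanded the density near the diagonal when $H>1/2$ and the coefficients
form a frame with skew structure functions. They identified the exponent with the Riemannian distance.
Inahama \cite{in1,in2} treated general elliptic equations for $H>1/3$, and Inahama and Naganuma \cite{inn}
treated hypoelliptic ones for $1/4<H\le 1/2$.
These three papers assume that the energy minimizing path is unique and non-degenerate,
which in the elliptic case is verified for nearby points.
The logarithmic asymptotics are governed by a control distance built from the Cameron--Martin norm \cite{boz}.
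Geng, Ouyang and Tindel \cite{got} proved that it is locally equivalent to the usual distance,
and pointed out that its shape is unclear.

The purpose of this paper is to determine the short time behaviour of the density $p_t(x,y)$ of $X_t$
at every pair of points. For $H>1/2$ and $s=t^{2H}$ we prove that
\[
p_t(x,y)\sim\int_M q_{s/2}(x,z)\,q_{s/2}(z,y)\,
\bigl\{c_0(x,z,y)+c_1(x,z,y)s+\cdots\bigr\}\,dz
\]
with smooth $c_j$ and $c_0>0$. The error is relative and uniform on $M\times M$.
Thus Molchanov's formula survives to all orders, although $X$ is not Markov.
In particular $p_t\asymp q_{t^{2H}}$, so the order of the fractional kernel at a cut point
is always that of the heat kernel.

We also find the limits of this statement. For $H<1/2$ it is true near the diagonal and
false in general, because rough noise can travel long distances more cheaply than along geodesics.
For a connection with torsion it is true exactly when the torsion is skew. In particular the
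structure condition of \cite{bo} is necessary.

The proof has three steps. We first show that, for positively correlated noise, a path whose
Cameron--Martin norm is close to its length is close to a straight line.
It follows that the joint law of $(w_{t/2},X_t)$ always has a unique non-degenerate minimizer
at the relevant points, even when the law of $X_t$ does not. We then expand this joint density.
Finally, we show that its exponent becomes Molchanov's exponent after a smooth change of variables.

Section \ref{sec2} contains the setting and the results.
In Section \ref{sec3} we compare energy with length.
In Section \ref{sec4} we construct the joint density and give its logarithmic asymptotics.
The main theorem is proved in Section \ref{sec5}, and the two theorems on its sharpness
in Section \ref{sec6}.

\section{Setting and main results}\label{sec2}

\subsection{Setting}

Throughout, $M$ is a connected Riemannian manifold of dimension $n$ which is closed, or is a
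Riemannian covering of a closed manifold. We fix a metric connection $\nabla$, lifted from the closed manifold.
The fields $V_i$ are the horizontal fields of $\nabla$.
The symbols $d$, $\exp$ and $dz$ denote the Riemannian distance, exponential map and volume.

The noise $w=(w_t)_{0\le t\le1}$ has $n$ independent, identically distributed, centred, continuous
Gaussian components with $w_0=0$. Their covariance $\varrho(s,t)$ is normalized by $\varrho(1,1)=1$.
We write $(\HH,\|\cdot\|)$ for the Cameron--Martin space and put $\varphi(t)=\varrho(t,1)$. Then
\begin{equation}\label{repro}
\la v\varphi,k\ra=v\cdot k_1\qquad(v\in\R^n,\ k\in\HH).
\end{equation}
We call the paths $v\varphi$ straight lines.

For $\ve\in(0,1]$ and a frame $u$ at $x$, consider
\begin{equation}\label{rde}
dU^\ve_t=\ve\sum_{i=1}^nV_i(U^\ve_t)\,dw^i_t,\qquad U^\ve_0=u.
\end{equation}
By rotation invariance of $w$, the law of $\pi(U_1^\ve)$ depends on $u$ only through $x$.
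We shall see that it has a continuous density $p^\ve(x,\cdot)$.
For fBm, self-similarity gives $p_t=p^\ve$ with $\ve=t^H$.

Let $\Phi_u(h)\in M$ be the end point obtained when $\ve w$ is replaced by a path $h$.
The corresponding curve in $M$ is the development of $h$, and $h$ is its antidevelopment.
The control distance is
\[
D(x,y)=\inf\{\|h\| : h\in\HH,\ \Phi_u(h)=y\}.
\]

\subsection{Assumptions}

The noise always satisfies one of the following two conditions.

\medskip\noindent
{\bf (P)} There is a probability measure $\mu$ on $[0,1]^2$, with marginal $m$,
such that $\varrho(s,t)=\mu([0,s]\times[0,t])$ and
\begin{enumerate}
\item[(i)] $\mu\ge c\,m\otimes m$ for some $c>0$;
\item[(ii)] $\mu([s,t]^2)\le C|t-s|^{2H}$ for some $H\in(1/2,1]$;
\item[(iii)] for some $N_0$, every smooth $h$ which vanishes near $0$ lies in $\HH$
and satisfies $\|h\|\le C\|h\|_{C^{N_0}}$.
\end{enumerate}
{\bf (R)} $w$ is fBm with $1/4<H<1/2$.

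\medskip
In both cases $\varphi$ increases from $0$ to $1$, and we write $m=d\varphi$.

FBm with $H>1/2$ satisfies (P). Indeed $\mu$ has density $H(2H-1)|s-t|^{2H-2}$, which is bounded below,
while $\varphi'$ is bounded above. For (iii) see (\ref{sob}) below.
Another example is $w_t=\sqrt3\int_0^tB_s\,ds$ with $B$ a Brownian motion.
Here $\mu$ has density $3(s\wedge t)\ge\varphi'(s)\varphi'(t)/3$, and $\|h\|^2=\frac13\int|h''|^2$.
In this case $p^\ve$, with $\ve^2=t^3/3$, is the density of the position at time $t$ of a particle
that starts at rest and has white noise as its covariant acceleration.

The last assumption concerns the torsion $T$ of $\nabla$.

\medskip\noindent
{\bf (T)} The tensor $\la T(\cdot,\cdot),\cdot\ra$ is totally skew-symmetric.

\medskip
This is Driver's condition \cite{dr}. It holds if and only if the geodesics of $\nabla$ are the
Riemannian geodesics. The Levi-Civita connection satisfies it.
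If $A_1,\dots,A_n$ is a global frame, declared orthonormal and parallel, then (\ref{sde}) reduces to the
elliptic equation $dX=\sum_iA_i(X)dw^i$, and (T) is the structure condition of \cite{bo}.
This covers compact Lie groups with bi-invariant metrics.

\subsection{Statement of the main results}

Let
\[
\nu^{x,y}_s(dz)=\frac{q_{s/2}(x,z)\,q_{s/2}(z,y)}{q_s(x,y)}\,dz
\]
be the law of the midpoint of the Brownian bridge of duration $s$.

\begin{tm}\label{main}
Let $M$ be closed and assume {\rm (T)}. There are $c_0,c_1,\ldots\in C^\infty(M^3)$ with $c_0>0$
such that, for every $N\ge1$,
\begin{equation}\label{maineq}
\frac{p^\ve(x,y)}{q_{\ve^2}(x,y)}
=\sum_{j=0}^{N-1}\ve^{2j}\int_Mc_j(x,z,y)\,\nu^{x,y}_{\ve^2}(dz)+O(\ve^{2N})
\qquad(\ve\searrow0).
\end{equation}
Under {\rm (P)} this holds uniformly on $M\times M$.
Under {\rm (R)} it holds uniformly on $\{d(x,y)\le r_0\}$ for some $r_0>0$.
\end{tm}

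\begin{co}\label{cor}
For the pairs $(x,y)$ covered by Theorem \ref{main}, the following hold.
\begin{enumerate}
\item[\rm(i)] There are $C,\ve_0>0$, independent of $(x,y)$, such that
\[
C^{-1}q_{\ve^2}(x,y)\le p^\ve(x,y)\le Cq_{\ve^2}(x,y)\qquad(\ve\le\ve_0).
\]
\item[\rm(ii)] If there is only one minimizing geodesic from $x$ to $y$, conjugate or not,
then $p^\ve(x,y)/q_{\ve^2}(x,y)$ has a positive limit.
\item[\rm(iii)] Off the cut locus there are smooth functions $\alpha_0>0,\alpha_1,\dots$ such that, locally uniformly,
\[
p^\ve(x,y)\sim(2\pi\ve^2)^{-n/2}e^{-d(x,y)^2/2\ve^2}
\{\alpha_0(x,y)+\alpha_1(x,y)\ve^2+\cdots\}.
\]
\item[\rm(iv)] For the Levi-Civita connection,
\begin{align*}
\alpha_0(x,\exp_x\xi)&=1+(\tfrac16-\kappa)\Ric(\xi,\xi)+O(|\xi|^3),\\
\alpha_1(x,x)&=\kappa\Scal(x),
\end{align*}
where $\kappa=\frac12\int_0^1\{\varrho(t,t)-\varphi(t)^2\}\,d\varphi(t)$.
For fBm,
\[
\kappa=\frac{H\,\Gamma(2H)^2}{4\,\Gamma(4H)}-\frac1{24}.
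\]
\end{enumerate}
\end{co}

At $H=1/2$ the last formula gives the classical value $\kappa=1/12$.

The next theorem shows that (T) cannot be removed, even at the logarithmic level.

\begin{tm}\label{tors}
For any metric connection,
\begin{equation}\label{var}
\lim_{\ve\searrow0}\ve^2\log p^\ve(x,y)=-\tfrac12D(x,y)^2 .
\end{equation}
We have $D\ge d$ under {\rm (P)} and $D\le d$ under {\rm (R)}.
If $M$ is closed, then $D=d$ near the diagonal if and only if {\rm (T)} holds.
Under {\rm (P)} this is also equivalent to the triangle inequality for $D$.
\end{tm}

The restriction to nearby points under (R) cannot be removed either.

\begin{tm}\label{far}
Assume {\rm (R)}. Let $M$ be the universal cover of a closed Riemannian manifold, with the
Levi-Civita connection. Write $M=\R^k\times M'$, where $M'$ has no Euclidean de Rham factor.
Let $d_0$ and $d'$ be the distances in the two factors. Then, on $M\times M$,
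\[
D\asymp d_0+\min\{d',(d')^{H+1/2}\}.
\]
Hence $D\asymp d$ if and only if $M'$ is compact.
If $M$ is contractible, then $D=d$ if and only if $M$ is flat.
\end{tm}

\begin{re}
(i) Corollary \ref{cor} (i) transfers the known estimates of the heat kernel at the cut locus.
For example, by \cite[Chapter 5]{hsu}, fBm with $H>1/2$ satisfies
\[
C^{-1}t^{-nH}\le p_t(x,y)\,e^{d(x,y)^2/2t^{2H}}\le Ct^{-(2n-1)H}
\]
for small $t$. The upper order is attained at antipodal points of a round sphere.

(ii) The control distance decreases under a covering map. Applying Theorem \ref{far} to hyperbolic space,
we see that under (R) every closed hyperbolic manifold of large enough diameter has pairs with $D<d$.
They can be chosen off the cut locus. At such pairs $p^\ve/q_{\ve^2}$ grows exponentially in $\ve^{-2}$.

(iii) Formula (\ref{var}) is the analogue of the result of \cite{boz}; we include a short proof in our setting.
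The exponent $H+1/2$ comes from repeating loops. The same mechanism produces the non-Gaussian tails
in \cite{bg,bgw}.

(iv) Unlike \cite{in1,in2}, we have no drift, and the noise has the dimension of $M$.
We do not know whether (\ref{maineq}) holds at all pairs of a round sphere under (R).
\end{re}

\section{Lyons--It\^o map and Cameron--Martin paths}\label{sec3}

\subsection{Notation and standard facts}

The letters $c,C$ denote positive constants which may change from line to line.
Fix $\alpha<H$ close to $H$. Let $\Omega$ be the space of geometric $\alpha$-H\"older rough paths
over $\R^n$, with homogeneous norm $\hn{\cdot}$. Under (P) it is the closure of the smooth paths in $C^\alpha$.
We write $s\omega$ for the dilation by $s\in\R$, and $\omega+h$ for the Young translation by $h\in\HH$.
Elements of $\HH$ are identified with their lifts.

We use the following facts. They are contained in \cite{fv06} and \cite[Chapters 9--11 and 15]{fv}.
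Under (P) they require only Young integration and the theory of Gaussian measures on Banach spaces.

\medskip\noindent
{\bf (F1)} Translation is a continuous action of $\HH$ on $\Omega$. It satisfies $s(\omega+h)=s\omega+sh$ and
$\hn{\omega+h}\le C(\hn\omega+\|h\|)$.

\medskip\noindent
{\bf (F2)} The noise has a lift $\bw\in\Omega$, and almost surely $\bw(w+h)=\bw(w)+h$ for all $h\in\HH$.
For any orthonormal basis of the scalar Cameron--Martin space, the lifted Karhunen--Lo\`eve sums converge
to $\bw$ in probability. The norm $\hn\bw$ has a Gaussian tail.
The laws of $\ve\bw$ satisfy the large deviation principle with the good rate function
equal to $\|h\|^2/2$ on $\HH$ and to $\infty$ elsewhere.

\medskip\noindent
{\bf (F3)} For $\omega\in\Omega$, the map $(u,s,h)\mapsto\Phi_u(s\omega+h)$ is smooth on $O(M)\times\R\times\HH$.
The map and its derivatives are jointly continuous in all variables, including $\omega$.
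The derivatives are bounded when $\hn\omega$, $|s|$ and $\|h\|$ are bounded.

\medskip
To obtain (F3), drive the equation by the Young pairing of $\omega$ with finitely many elements of $\HH$.
Add $s$ and the coefficients of these elements to the state as constant components.
The statement then becomes smoothness of an RDE flow in its initial value.

Let $E=E_1\otimes\R^n$, where $E_1$ is a finite dimensional subspace of the scalar Cameron--Martin space.
Let $\Pi$ be the orthogonal projection onto $E$. Then $\Pi w$ is a standard Gaussian vector in $E$.
By (F2), the rough path
\[
\bb=\bw-\Pi w
\]
is independent of $\Pi w$ and has the same law as $(-1)\bb$. It is a limit in probability of elements of $E^\perp$.

\subsection{Energy and length}

A continuous path $h$ starting at $0$ belongs to $\HH$ if and only if the right side of
\begin{equation}\label{dual}
\|h\|=\sup\Bigl\{\int f\cdot dh : f\text{ a step function},\ \Var\int f\cdot dw\le1\Bigr\}
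\end{equation}
is finite. For fBm, $\Var\int f\cdot dw=C_H\int|\hat f(\xi)|^2|\xi|^{1-2H}d\xi$.
Hence, for every compactly supported Lipschitz extension $\tilde h$ of $h$ to $\R$,
\begin{equation}\label{sob}
\|h\|^2\le C\int_\R|{\mathcal F}\tilde h(\xi)|^2|\xi|^{1+2H}d\xi .
\end{equation}
In particular (P)(iii) holds for every fBm, with $N_0=2$.

Put $\ell(h)=h_{1/2}/\varphi(1/2)$, so that $\ell(v\varphi)=v$.
Let $L(h)$ be the Euclidean length of $h$. Since $\nabla$ is metric, $d(x,\Phi_u(h))\le L(h)$.
For fBm with $H>1/2$, the inequality $d(x,\Phi_u(h))\le\|h\|$ was proved by duality in \cite{bo}.
We need a stable version.

\begin{lm}\label{stab}
Under {\rm (P)} there is $c>0$ such that
\[
\|h\|^2\ge L(h)^2+c\,\|h-\ell(h)\varphi\|^2\qquad(h\in\HH).
\]
\end{lm}

\begin{proof}
For a step function $f$, let ${\mathcal R}f\in\HH$ represent the functional $k\mapsto\int f\cdot dk$. Then
\[
\|{\mathcal R}f\|^2=\iint f(s)\cdot f(t)\,d\mu\le\int|f|^2dm .
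\]
So ${\mathcal R}$ extends to a contraction from $L^2(m)$ to $\HH$, and the equality above persists.
Moreover $dh=g\,dm$ for some $g\in L^2(m)$, and $\la{\mathcal R}f,h\ra=\int f\cdot g\,dm$.

Choose $f$ with $|f|=1$ and $f\cdot g=|g|$. Then $\la{\mathcal R}f,h\ra=L$, where $L=L(h)$.
Expanding the square gives
\[
\|h\|^2-L^2=\|h-L{\mathcal R}f\|^2+L^2(1-\|{\mathcal R}f\|^2).
\]
Let $\bar f=\int f\,dm$. Since ${\mathcal R}\bar f=\bar f\varphi$, condition (P)(i) yields
\[
1-\|{\mathcal R}f\|^2=\frac12\iint|f(s)-f(t)|^2d\mu
\ge c\int|f-\bar f|^2dm\ge c\,\|{\mathcal R}f-\bar f\varphi\|^2 .
\]
Therefore $\|h\|^2-L^2\ge c\|h-L\bar f\varphi\|^2$.
The lemma follows, because $h\mapsto h-\ell(h)\varphi$ is bounded and vanishes on straight lines.
\end{proof}

For rough noise the comparison goes the other way.

\begin{lm}\label{rough}
Assume {\rm (R)}, and let $h$ start at $0$.
\begin{enumerate}
\item[\rm(i)] If $dh=g\,dm$ with $g\in L^2(m)$, then $\|h\|\le\|g\|_{L^2(m)}$.
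Equality forces $g$ to be constant almost everywhere.
\item[\rm(ii)] If $h$ is Lipschitz, then $\|h\|\le C\|h\|_\infty^{1/2-H}\,{\rm Lip}(h)^{1/2+H}$.
\end{enumerate}
\end{lm}

\begin{proof}
Consider the covariance matrix of the increments of $w^1$ over a partition.
Its row sums are the increments of $\varphi$. Its off-diagonal entries are integrals of $H(2H-1)|s-t|^{2H-2}$.
Thus, for a step function $f$,
\[
\Var\int f\cdot dw=\int|f|^2dm+\frac{H(1-2H)}2\iint\frac{|f(s)-f(t)|^2}{|s-t|^{2-2H}}\,ds\,dt .
\]
With (\ref{dual}) this gives the inequality in (i).
Suppose equality holds and $g\ne0$. Then a maximizing sequence in (\ref{dual}) converges in $L^2(m)$ to
$g/\|g\|_{L^2(m)}$, and its double integrals tend to $0$. By Fatou's lemma $g$ is constant.

For (ii), extend $h$ linearly to the value $0$ at time $2$, and by $0$ outside $[0,2]$.
Apply (\ref{sob}) and H\"older's inequality.
\end{proof}

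\subsection{First variation at a straight line}

For a frame $u$ at $x$, put $\gamma_v(\sigma)=\exp_x(\sigma uv)$.

\begin{lm}\label{gauss}
Under {\rm (T)}, we have $\Phi_u(v\varphi)=\gamma_v(1)$ and
\[
\la\dot\gamma_v(1),d\Phi_u(v\varphi)k\ra=\la v\varphi,k\ra\qquad(k\in\HH).
\]
\end{lm}

\begin{proof}
The development of $v\varphi$ is the $\nabla$-geodesic $\gamma_v$, reparametrized by $\varphi$.
Vary $h=v\varphi$ in the direction $k$. Let $Y_t\in\R^n$ be the variation of the developed curve,
read in the parallel frame. The first structure equation gives
\[
dY_t=dk_t+O_t\,dh_t+T_t(dh_t,Y_t),\qquad Y_0=0,
\]
where $O_t$ is a skew matrix and $T_t$ is the torsion in that frame.
Take the inner product with $v$. Since $dh=v\,d\varphi$, the last two terms vanish by skewness.
So $v\cdot Y_1=v\cdot k_1$, and (\ref{repro}) finishes the proof.
\end{proof}

\section{The joint density}\label{sec4}

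Put $\Psi_u(\omega)=(\ell(\omega),\Phi_u(\omega))\in\R^n\times M$. We write $\theta=(u,v,y)$, $x=\pi(u)$ and
\[
K(\theta)=\{h\in\HH:\Psi_u(h)=(v,y)\},\qquad I(\theta)=\inf_{h\in K(\theta)}\tfrac12\|h\|^2 .
\]
We obtain the density of $\Psi_u(\ve\bw)$ by conditioning on all but $2n$ Gaussian variables.
This splitting of the Wiener space goes back to Bismut \cite{bi}.

\begin{lm}\label{last}
There is $N_1$ with the following property. For each $R\ge2$ there is a $2n$-dimensional subspace
$E={\rm span}\{\varphi,\psi_R\}\otimes\R^n$ of $\HH$ such that, for all $u$ and $\omega$, the map
\[
\{e\in E:\hn{\omega+e}<R\}\ni e\longmapsto\Psi_u(\omega+e)
\]
is injective and has Jacobian at least $cR^{-N_1}$ in absolute value.
\end{lm}

\begin{proof}
Fix a smooth $\psi:\R\to\R$ with $\psi=0$ on $(-\infty,1/2]$ and $\psi(1)=1$.
The map $\eta\mapsto\Phi_{u'}(\eta\psi)$ has derivative $u'$ at $0$.
By (F3) there is therefore $c_*\in(0,1/2)$ such that, for all $u'$ and $\hn{\hat\omega}\le c_*$, the map
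$\eta\mapsto\Phi_{u'}(\hat\omega+\eta\psi)$ is injective on $\{|\eta|\le2c_*\}$, with Jacobian at least $1/2$.

Let $\delta=(c_*/R)^{1/\alpha}$ and $\psi_R(t)=\psi((t-1+\delta)/\delta)$. Then $\ell(\psi_R)=0$.
Suppose $\hn\omega<R$. Restrict $\omega$ to $[1-\delta,1]$ and rescale time to $[0,1]$.
The resulting path $\hat\omega$ has $\hn{\hat\omega}\le c_*$, and
\[
\Phi_u(\omega+\eta\psi_R)=\Phi_{u'}(\hat\omega+\eta\psi),
\]
where $u'$ is the frame reached at time $1-\delta$.

Suppose that $\omega+\xi\varphi+\eta\psi_R$ also has norm less than $R$ and has the same image under $\Psi_u$.
Comparing the values of $\ell$ gives $\xi=0$. Comparing the increments over $[1-\delta,1]$ gives $|\eta|\le2c_*$.
Hence $\eta=0$, which proves injectivity.
The Jacobian in the coordinates $(\xi,\eta)$ is at least $1/2$.
With respect to the Euclidean structure of $E$ it is thus at least
$\frac12\|\psi_R\|^{-n}\ge c\,\delta^{nN_0}$.
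\end{proof}

We record what (F3) and the implicit function theorem give near a single path.

\medskip\noindent
{\bf (IF)} Let $\bar h\in K(\theta_0)$, and suppose $d\Psi_{u_0}(\bar h)$ is bijective on $E$.
Write $\bar h=\bar e+\bar b$ with $\bar e\in E$ and $\bar b\in E^\perp$.
For each small $\rho_1$ there is $\rho_0$ such that the following holds whenever $\theta$ is within $\rho_0$ of $\theta_0$
and $\hn{\omega-\bar b}\le\rho_0$.
The map $e\mapsto\Psi_u(\omega+e)$ is a diffeomorphism of $\{\|e-\bar e\|<2\rho_1\}$ onto its image.
It takes the value $(v,y)$ at a point $e(\theta,\omega)$ with $\|e(\theta,\omega)-\bar e\|<\rho_1/2$.

Moreover, for $\hn\omega\le1$, the point $e(\theta,s\omega+b)$ is a smooth function of $(\theta,s,b)$
in a fixed neighbourhood of $(\theta_0,0,\bar b)$. Its derivatives are continuous in $\omega$ and bounded uniformly in $\omega$.

\begin{pr}\label{crude}
Let $G:\Omega\to[0,1]$ be continuous. The measure $\E[G(\ve\bw);\Psi_u(\ve\bw)\in\cdot\,]$ has a density
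$P^G_\ve(\theta)$ which is continuous in $(v,y)$. Write $P_\ve$ when $G=1$. Then
\begin{equation}\label{tail}
P_\ve(\theta)\le C\ve^{-2n}\exp(-c|v|^2/\ve^2).
\end{equation}
If $\ve_i\to0$ and $\theta_i\to\theta$, then
\begin{align}
\limsup_i\ve_i^2\log P^G_{\ve_i}(\theta_i)&\le-\inf\{\tfrac12\|h\|^2:h\in K(\theta)\cap\supp G\},\label{up}\\
\liminf_i\ve_i^2\log P_{\ve_i}(\theta_i)&\ge-I(\theta).\label{low}
\end{align}
\end{pr}

\begin{proof}
First let $G$ be supported in $\{\hn\omega\le R/2\}$, and take $E$ from Lemma \ref{last}.
Let $j(\omega)$ be the reciprocal of the absolute Jacobian of $e\mapsto\Psi_u(\omega+e)$ at $0$.
Conditioning on $\bb$ and changing variables in $E$, we get
\begin{equation}\label{dens}
P^G_\ve(\theta)=(2\pi\ve^2)^{-n}\,\E\Bigl[(Gj)(\ve\bb+e_*)\exp\Bigl(-\frac{\|e_*\|^2}{2\ve^2}\Bigr)\Bigr].
\end{equation}
Here $e_*$ is the solution of $\Psi_u(\ve\bb+e)=(v,y)$ with $\hn{\ve\bb+e}<R$.
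If there is none, the integrand is $0$.
For fixed $\bb$, the integrand is the image of a compactly supported continuous density under a diffeomorphism.
It is therefore continuous in $(v,y)$. It is also bounded by $CR^{N_1}$, so $P^G_\ve$ is continuous.

For every $e\in E$, symmetry gives $\PP(\|\ve\Pi w-e\|\le\ve)\ge c\exp(-\|e\|^2/2\ve^2)$.
Using this conditionally on $\bb$, we find
\[
P^G_\ve(\theta)\le C\ve^{-2n}R^{N_1}\,\PP\bigl(\ve\bw\in F^G_\ve(\theta)\bigr),
\]
where $F^G_\ve(\theta)$ is the closure of
\[
\{\omega+k:\ \omega\in\supp G,\ \Psi_u(\omega)=(v,y),\ \|k\|\le\ve\}.
\]
For general $G$, use a continuous partition of unity subordinate to the dyadic shells of $\hn\cdot$.
On the event attached to the shell of radius $R$ we have $R\le C(1+\hn{\ve\bw})$.
So the series of densities converges uniformly, and
\[
P^G_\ve(\theta)\le C\ve^{-2n}\E\bigl[(1+\hn{\ve\bw})^{N_1};\ve\bw\in F^G_\ve(\theta)\bigr]
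\le C\ve^{-2n}\PP\bigl(\ve\bw\in F^G_\ve(\theta)\bigr)^{1/2}.
\]
On this event $|v|\le C(\hn{\ve\bw}+\ve)$, which proves (\ref{tail}).

Let $F_l$ be the closure of $\bigcup_{i\ge l}F^G_{\ve_i}(\theta_i)$.
By continuity of translation and of $\Psi$, these sets decrease to a subset of $\supp G\cap\Psi_u^{-1}(v,y)$.
Apply the large deviation upper bound to $F_l$ and let $l\to\infty$.
Since the rate function is good, this gives (\ref{up}).

For (\ref{low}), take $\bar h\in K(\theta)$, choose $R$ much larger than $\hn{\bar h}$, and use (IF) in (\ref{dens}).
For large $i$,
\[
P_{\ve_i}(\theta_i)\ge c\exp\Bigl(-\frac{(\|\bar e\|+\rho_1)^2}{2\ve_i^2}\Bigr)\PP(\hn{\ve_i\bb-\bar b}\le\rho_0).
\]
By the Cameron--Martin formula and symmetry, the last probability is at least
$\exp(-\|\bar b\|^2/2\ve_i^2)\,\PP(\hn{\ve_i\bb}\le\rho_0)$.
Let $i\to\infty$ and then $\rho_1\to0$.
\end{proof}

By (\ref{tail}), the function
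\begin{equation}\label{marg}
p^\ve(x,y)=\int_{\R^n}P_\ve(u,v,y)\,dv
\end{equation}
is a continuous density of $\pi(U^\ve_1)$.
Since $\inf_vI(u,v,y)=D(x,y)^2/2$, formula (\ref{var}) follows.
For the upper bound use (\ref{up}) on bounded sets of $v$, and (\ref{tail}) outside them.
For the lower bound use (\ref{low}) on balls of radius $\ve$.

\section{Off-diagonal short time asymptotics}\label{sec5}

\subsection{Localization around an energy minimizing path}

The next proposition is an expansion of the type proved in \cite{in1,in2}, made uniform in the parameter $\theta$.
As in \cite{fgp}, the exponential integrability comes from large deviations and homogeneity.

\begin{pr}\label{lap}
Let $\bar h\in K(\theta_0)$ satisfy
\begin{equation}\label{Q}
\|h\|^2\ge\|\bar h\|^2+\bar c\,\|h-\bar h\|^2\qquad(h\in K(\theta_0))
\end{equation}
for some $\bar c\in(0,1)$. Then, for $\theta$ near $\theta_0$, the function $\|\cdot\|^2$ on $K(\theta)$ has exactly one
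critical point $h(\theta)$ near $\bar h$, and it depends smoothly on $\theta$.
Put $f(\theta)=\frac12\|h(\theta)\|^2$. There are smooth functions $a_0>0,a_1,\dots$ such that, for every $N$,
\begin{equation}\label{lapeq}
P_\ve(\theta)=\ve^{-2n}e^{-f(\theta)/\ve^2}\Bigl\{\sum_{i<N}a_i(\theta)\ve^{2i}+O(\ve^{2N})\Bigr\}
\end{equation}
uniformly on a neighbourhood of $\theta_0$ which does not depend on $N$.
\end{pr}

\begin{proof}
{\it Step 1: the critical point.}
By Lemma \ref{last}, $d\Psi_{u_0}(\bar h)$ is bijective on a space $E={\rm span}\{\varphi,\psi_R\}\otimes\R^n$.
This remains true when $\psi_R$ is replaced by a nearby finite linear combination of the functions $\varrho(t,\cdot)$.
We make this replacement. Then $\Pi\omega$ is a linear function of finitely many values of the path.
Hence $\Pi^\perp\omega=\omega-\Pi\omega$ is continuous on $\Omega$ and commutes with dilations.

We use (IF). Near $\bar h$, the set $K(\theta)$ is the graph of $b\mapsto e(\theta,b)$ over $E^\perp$.
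On this graph the energy is
\[
S(\theta,b)=\tfrac12\|b\|^2+\tfrac12\|e(\theta,b)\|^2 .
\]
By (\ref{Q}), $\bar b$ is a critical point of $S(\theta_0,\cdot)$ with Hessian at least $\bar c$.
The implicit function theorem gives a locally unique critical point $b(\theta)$, smooth in $\theta$.
This defines $h(\theta)=b(\theta)+e(\theta,b(\theta))$.

{\it Step 2: localization.}
Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$.
For a small $\rho>0$, to be fixed in Step 4, put
\[
G(\omega)=\chi\bigl(\hn{\Pi^\perp\omega-\bar b}/\rho\bigr)\,\chi\bigl(\|\Pi\omega-\bar e\|/\rho_1\bigr).
\]
This function equals $1$ near $\bar h$. By (\ref{Q}) and (\ref{up}), there is $c>0$ with
\[
P^{1-G}_\ve(\theta)\le\exp\bigl(-(f(\theta)+c)/\ve^2\bigr)
\]
for small $\ve$ and all $\theta$ near $\theta_0$. So it suffices to expand $P_\ve^G$.

By (IF), formula (\ref{dens}) holds for this $G$, with $e_*=e(\theta,\ve\bb)$.
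Shift $\bb$ by $b(\theta)/\ve$. Put $g(\theta,\omega)=\frac12\|e(\theta,\omega+b(\theta))\|^2$, and let
$\tilde\jmath(\theta,\omega)$ be the value of $j$ at the corresponding point. The Cameron--Martin formula gives
\begin{multline}\label{cm}
P^G_\ve(\theta)=(2\pi\ve^2)^{-n}\,\E\Bigl[\chi_\ve\,\tilde\jmath(\theta,\ve\bb)\\
\times\exp\Bigl(-\frac{\frac12\|b(\theta)\|^2+\ve\la b(\theta),w\ra+g(\theta,\ve\bb)}{\ve^2}\Bigr)\Bigr],
\end{multline}
where $\chi_\ve=\chi(\hn{\ve\bb+b(\theta)-\bar b}/\rho)$.
From now on $\theta$ is within $\rho$ of $\theta_0$, and so close to it that $\chi_\ve=1$ for $\hn{\ve\bb}\le\rho/C$
and $\chi_\ve=0$ for $\hn{\ve\bb}\ge C\rho$.

{\it Step 3: the linear term.}
Let $g_i(\theta,\omega)$ be the $i$th Taylor coefficient of $s\mapsto g(\theta,s\omega)$ at $0$.
It is continuous and homogeneous of degree $i$ in $\omega$.
Since $b(\theta)$ is critical, $g_1(\theta,k)=-\la b(\theta),k\ra$ for $k\in E^\perp$.
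Karhunen--Lo\`eve approximation then gives $g_1(\theta,\bb)=-\la b(\theta),w\ra$ almost surely.
Thus (\ref{cm}) becomes
\[
P^G_\ve(\theta)=(2\pi\ve^2)^{-n}e^{-f(\theta)/\ve^2}\,\E[\chi_\ve Z(\ve)],
\]
where $Z(s)=\tilde\jmath(\theta,s\bb)e^{-W(s)}$ and
\[
W(s)=s^{-2}\{g(\theta,s\bb)-g(\theta,0)-s\,g_1(\theta,\bb)\}.
\]
For $|s|\hn\bb\le C\rho$, the bounds in (IF) give
\[
|\partial_s^iW(s)|\le C_i\hn\bb^{i+2},\qquad|W(s)-g_2(\theta_0,\bb)|\le C'\rho\hn\bb^2,
\]
with $C'$ independent of $\rho$. On this range we therefore have
\begin{equation}\label{dom}
|\partial_s^iZ(s)|\le C_i(1+\hn\bb)^{3i}e^{\Lambda(\bw)},
\end{equation}
where $\Lambda(\omega)=-g_2(\theta_0,\Pi^\perp\omega)+C'\rho\hn{\Pi^\perp\omega}^2$.

{\it Step 4: integrability.}
The Hessian bound of Step 1 says that $\frac12\|k\|^2+g_2(\theta_0,k)\ge\frac{\bar c}2\|k\|^2$ on $E^\perp$.
So we can fix $\rho$ such that
\[
\Lambda(h)\le(1-\bar c/2)\,\|h\|^2/2\qquad(h\in\HH).
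\]
The function $\Lambda$ is continuous and homogeneous of degree $2$.
The large deviation upper bound for the closed set $\{\Lambda\ge1\}$ gives
\[
\limsup_{\lambda\to\infty}\lambda^{-1}\log\PP(\Lambda(\bw)\ge\lambda)\le-(1-\bar c/2)^{-1}<-1 .
\]
Hence $e^{\Lambda(\bw)}\in L^r$ for some $r>1$, and the right side of (\ref{dom}) is in $L^{r'}$ for some $r'>1$.

{\it Step 5: the expansion.}
Apply Taylor's formula to $Z$ at $0$ and bound the remainder by (\ref{dom}).
In each coefficient we may replace $\chi_\ve$ by $1$, since $\PP(\chi_\ve\ne1)\le Ce^{-c/\ve^2}$.
The coefficient of $\ve^i$ is then $\E[\partial_s^iZ(0)]/i!$.
It vanishes for odd $i$, because $\bb$ is symmetric, and it is positive for $i=0$.
It is smooth in $\theta$, because derivatives in $\theta$ only add powers of $\hn\bb$ to (\ref{dom}).
\end{proof}

\subsection{Equivalence of phases}

In the rest of this section $M$ is closed and (T) holds. Let
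\[
\Sigma=\{(u,v,y):y=\gamma_v(1)\}.
\]
Define a compact set $\Gamma\subset\Sigma$ by the condition $|v|=d(x,y)$ under (P),
and by the condition $v=0$ under (R).

Let $U$ be the parallel transport of $u$ along $\gamma_v$. Near $\Sigma$ put
\[
r(u,v,y)=U^{-1}\exp^{-1}_{\gamma_v(1)}(y)\in\R^n .
\]
Then $(u,v,r)$ are coordinates near $\Gamma$, in which $\Sigma=\{r=0\}$.
Let $Z_\xi=\partial_v\gamma_v[\xi]$ be the Jacobi field with $Z_\xi(0)=0$ and $Z_\xi'(0)=u\xi$.
Put $J\xi=U^{-1}Z_\xi(1)$. Derivatives $\partial_v$ are always taken at fixed $(u,y)$.
On $\Sigma$ we have $\partial_vr=-J$ and $\partial_yr=U^{-1}$.

We call a smooth function $f$, defined near $\Gamma$, a {\it phase} if
\begin{enumerate}
\item[(a)] $f=|v|^2/2$ and ${\rm grad}_yf=\dot\gamma_v(1)$ on $\Sigma$;
\item[(b)] at each point of $\Gamma$, the matrix $\partial_v^2f$ is positive semidefinite and its kernel lies in $\ker J$.
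\end{enumerate}
The next lemma is a version of H\"ormander's equivalence of phase functions \cite{ho}.
We prove it by Moser's homotopy method, which works around the whole of $\Gamma$ at once.

\begin{lm}\label{moser}
Let $f_0$ and $f_1$ be phases. There is a diffeomorphism $\Theta$ between neighbourhoods of $\Gamma$
which preserves $u$ and $y$, fixes the points of $\Sigma$, and satisfies $f_1\circ\Theta=f_0$.
\end{lm}

\begin{proof}
Each $f_\tau=(1-\tau)f_0+\tau f_1$ with $0\le\tau\le1$ is a phase.
Differentiate the identity $f_\tau(u,v,\gamma_v(1))=|v|^2/2$. By (a) and the classical Gauss lemma,
$\partial_vf_\tau=0$ on $\Sigma$. Also $f_1-f_0$ vanishes to second order on $\Sigma$.
So there are smooth matrices $B_\tau$ and $A$ with
\[
\partial_vf_\tau[\xi]=(B_\tau\xi)\cdot r,\qquad f_1-f_0=(Ar)\cdot r .
\]

We claim that $B_\tau$ is invertible on $\Gamma$. On $\Sigma$ we have
\[
\partial_v^2f_\tau[\xi,\xi']=-(B_\tau\xi)\cdot(J\xi'),\qquad
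\partial_v({\rm grad}_yf_\tau)[\xi]=UB_\tau\xi .
\]
Suppose $B_\tau\xi=0$ at a point of $\Gamma$. The first identity and (b) give $Z_\xi(1)=0$.
Now differentiate ${\rm grad}_yf_\tau(u,v,\gamma_v(1))=\dot\gamma_v(1)$ in the direction $\xi$.
The end point is stationary, so the second identity gives $Z'_\xi(1)=UB_\tau\xi=0$.
A Jacobi field which vanishes at a point together with its derivative is zero. Hence $\xi=0$, as claimed.

By compactness, $B_\tau$ is invertible on one neighbourhood of $\Gamma$ for all $\tau$.
Consider the time-dependent vector field $-B_\tau^{-1}Ar$ in the $v$ direction.
It vanishes on $\Sigma$, so its flow $\Theta_\tau$ exists up to time $1$ near $\Gamma$. Along the flow,
\[
\frac d{d\tau}f_\tau\circ\Theta_\tau=\bigl\{(Ar)\cdot r-(B_\tau B_\tau^{-1}Ar)\cdot r\bigr\}\circ\Theta_\tau=0 .
\]
Take $\Theta=\Theta_1$.
\end{proof}

\begin{lm}\label{ph0}
With $z=\gamma_v(1/2)$, the function $f_0(u,v,y)=d(x,z)^2+d(z,y)^2$ is a phase.
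\end{lm}

\begin{proof}
The midpoint of a minimizing geodesic is in the cut locus of neither end point.
So $f_0$ is smooth near $\Gamma$, and $v\mapsto z$ is a diffeomorphism there.
At points of $\Sigma$ near $\Gamma$ both halves of $\gamma_v$ are minimizing, which gives (a).

At a point of $\Gamma$, the function $f_0(u,\cdot,y)$ attains its minimum $d(x,y)^2/2$.
So its Hessian is positive semidefinite. Its gradient in $z$ is $-2(\exp_z^{-1}x+\exp_z^{-1}y)$. Since
\[
\gamma_v(1)=\exp_z(-\exp_z^{-1}x),\qquad y=\exp_z(\exp_z^{-1}y),
\]
we have $|r|\le C|\partial_vf_0|$. Differentiating at the point of $\Gamma$ gives
$|J\xi|\le C|(\partial_v^2f_0)\xi|$. This proves (b).
\end{proof}

\begin{lm}\label{ph1}
The expansion {\rm(\ref{lapeq})} holds uniformly on a neighbourhood of $\Gamma$, and its exponent $f$ is a phase.
\end{lm}

\begin{proof}
Let $\theta_0=(u_0,v_0,y_0)\in\Gamma$ and $\bar h=v_0\varphi$.
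Under (P), every $h\in K(\theta_0)$ has $\ell(h)=v_0$ and $L(h)\ge|v_0|$.
So Lemma \ref{stab} gives (\ref{Q}). Under (R) we have $\bar h=0$, and (\ref{Q}) is trivial.
Thus Proposition \ref{lap} applies at every point of $\Gamma$.
The functions $f$ and $a_i$ are determined by $P_\ve$, so they agree on overlaps.
The first assertion follows by compactness.

Let $\theta\in\Sigma$ be close to $\Gamma$. By Lemma \ref{gauss}, the path $v\varphi$ lies in $K(\theta)$
and is orthogonal to its tangent space. Local uniqueness of the critical point gives $h(\theta)=v\varphi$,
so $f=|v|^2/2$. For $\zeta\in T_yM$, the same lemma gives
\[
\partial_yf[\zeta]=\la v\varphi,\partial_yh(\theta)[\zeta]\ra=\la\dot\gamma_v(1),\zeta\ra .
\]
This is (a).

Under (P), Lemma \ref{stab} and (F3) show that, near $\Gamma$,
\[
2f(\theta)-d(x,y)^2\ge c\,\|h(\theta)-v\varphi\|^2\ge c\,|r|^2 .
\]
Both sides vanish on $\Gamma$. Hence $\partial_v^2f\ge cJ^*J$ there, which gives (b).
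Under (R) we have $f(u,v,x)\ge c|\ell(h(\theta))|^2=c|v|^2$, which gives (b) again.
\end{proof}

\subsection{Proof of the main theorem}

We use two classical facts about a closed manifold \cite[Chapter 5]{hsu}.
First, $s\log q_s\to-d^2/2$ uniformly on $M\times M$.
Second, off the cut locus, $(2\pi s)^{n/2}e^{d^2/2s}q_s$ has a locally uniform expansion in powers of $s$.
Its coefficients are smooth and the leading one is positive.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{moser} to the phases $f_0$ and $f_1=f$ of Lemmas \ref{ph0} and \ref{ph1}.
Compose $\Theta^{-1}$ with the map $(u,v,y)\mapsto(u,\gamma_v(1/2),y)$.
The result is a diffeomorphism from an open neighbourhood ${\mathcal N}$ of $\Gamma$ onto an open set
${\mathcal N}'\subset O(M)\times M\times M$. It preserves $(u,y)$ and transforms $f$ into $d(x,z)^2+d(z,y)^2$.
We shrink ${\mathcal N}$ so that all of this, and (\ref{lapeq}), hold near its closure.
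We also arrange that $z$ avoids the cut loci of $x$ and $y$ on the closure of ${\mathcal N}'$.

Put $s=\ve^2$. Changing variables in (\ref{lapeq}) gives smooth functions $\tilde a_0>0,\tilde a_1,\dots$ with
\begin{multline*}
\int1_{\mathcal N}P_\ve\,dv\\
=s^{-n}\int1_{{\mathcal N}'}\,e^{-\{d(x,z)^2+d(z,y)^2\}/s}\Bigl\{\sum_{j<N}\tilde a_js^j+O(s^N)\Bigr\}dz .
\end{multline*}
On ${\mathcal N}'$, the product $q_{s/2}(x,z)q_{s/2}(z,y)$ has an expansion of exactly the same form as this integrand.
Dividing the two series, we obtain smooth functions $c_0>0,c_1,\dots$ of $(u,z,y)$ with
\begin{multline}\label{loc}
\int1_{\mathcal N}P_\ve\,dv\\
=\int1_{{\mathcal N}'}\,q_{s/2}(x,z)q_{s/2}(z,y)\Bigl\{\sum_{j<N}c_js^j+O(s^N)\Bigr\}dz .
\end{multline}
Extend the $c_j$ smoothly to $O(M)\times M\times M$, keeping $c_0$ positive.

We claim that removing the two indicator functions changes each side by at most
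$C\exp(-\{d(x,y)^2/2+c\}/s)$.

Assume (P). By Lemma \ref{stab}, $I(\theta)\ge d(x,y)^2/2$.
If equality holds, a minimizing sequence converges to $v\varphi$ in $\HH$, and so $\theta\in\Gamma$.
The inequality is therefore strict outside ${\mathcal N}$.
The claim for the left side follows from (\ref{up}) and compactness for bounded $v$, and from (\ref{tail}) for large $v$.
The set ${\mathcal N}'$ contains every $(u,z,y)$ for which $z$ is a midpoint of $x$ and $y$.
By compactness, $d(x,z)^2+d(z,y)^2\ge d(x,y)^2/2+c$ outside ${\mathcal N}'$.
Varadhan's formula now gives the claim for the right side.

Assume (R). There is $r_1>0$ such that, when $d(x,y)\le r_1$, we have $|v|\ge r_1$ outside ${\mathcal N}$
and $d(x,z)\ge r_1$ outside ${\mathcal N}'$. By (\ref{tail}) and Varadhan's formula, both changes are $O(e^{-c/s})$.
This gives the claim for $d(x,y)\le r_0$, if $r_0$ is small enough.

By Varadhan's formula once more, these changes are $O(s^Nq_s(x,y))$ for every $N$.
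Use (\ref{marg}) and divide (\ref{loc}) by $q_s(x,y)$.
We get (\ref{maineq}) with coefficients $c_j(u,z,y)$. Finally, average them over the frames $u$ at $x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) holds because $c_0$ is positive and continuous.
In (ii), the measure $\nu_s^{x,y}$ converges weakly to the point mass at the unique midpoint.
Off the cut locus $J$ is invertible, so by Lemma \ref{ph0} that midpoint is a non-degenerate minimum of $f_0$.
Part (iii) then follows from (\ref{maineq}) by the finite dimensional Laplace method.

We prove (iv). Work in normal coordinates $\zeta$ at $x$, with the radially parallel frame.
Let $R$ be the curvature tensor at $x$, with $\Ric\xi=\sum_iR(\xi,e_i)e_i$.
The coframe is $d\zeta-\frac16R(d\zeta,\zeta)\zeta+O(|\zeta|^3)$, and the connection form is
$\frac12R(\zeta,d\zeta)+O(|\zeta|^2)$.
Hence, while $\hn{\ve\bw}$ is small, the end point has coordinates
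$\zeta^\ve=\ve w_1+\ve^3{\mathcal T}+O(\hn{\ve\bw}^4)$, where
\[
{\mathcal T}=\frac16\int_0^1R(dw_t,w_t)w_t-\frac12\int_0^1R(w_t,dw_t)(w_1-w_t).
\]
This holds for smooth paths by direct expansion, and for $\bw$ by (F3).

Given $w_1=\xi$, we can write $w=\xi\varphi+\beta$. The components of $\beta$ are independent and centred,
with variance $\sigma(t)=\varrho(t,t)-\varphi(t)^2$.
Only the terms which are linear in $\xi$ and quadratic in $\beta$ contribute to the conditional mean of ${\mathcal T}$.
Each of the two integrals has conditional mean
\[
\Bigl(\int\sigma\,d\varphi-\frac12\int\varphi\,d\sigma\Bigr)\Ric\xi=3\kappa\Ric\xi .
\]
So $\E[{\mathcal T}\mid w_1=\xi]=-\kappa\Ric\xi$.
To justify this computation, perform it for the dyadic piecewise linear approximations of $w$.
They have the same end point, and their iterated integrals converge in $L^1$ \cite[Chapter 15]{fv}.

For $F\in C_c^\infty(\R^n)$, Gaussian integration by parts now gives
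\[
\E F(\zeta^\ve/\ve)=\E\bigl[F(w_1)\{1+\ve^2\kappa(\Scal-\Ric(w_1,w_1))\}\bigr]+O(\ve^3).
\]
Compute the left side from (iii), using the volume density $1-\frac16\Ric(\zeta,\zeta)+O(|\zeta|^3)$.
Comparing powers of $\ve$ gives the two formulas in (iv).
For fBm, $d\varphi=H\{t^{2H-1}+(1-t)^{2H-1}\}dt$, and $\kappa$ is evaluated by a beta integral.
\end{proof}

\section{Sharpness of the assumptions}\label{sec6}

\subsection{The torsion}

\begin{proof}[Proof of Theorem \ref{tors}]
Formula (\ref{var}) was proved at the end of Section \ref{sec4}.
Under (P), Lemma \ref{stab} gives $D\ge d$.
Under (R), let $k$ be the antidevelopment of a minimizing geodesic from $x$ to $y$, so that $|k'|=d(x,y)$.
The path $h=k\circ\varphi$ has $dh=(k'\circ\varphi)\,dm$. Lemma \ref{rough} (i) gives $D\le\|h\|\le d$.

Now let $M$ be closed. If (T) holds, Corollary \ref{cor} (i) and (\ref{var}) give $D=d$ near the diagonal,
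and everywhere under (P).

Conversely, suppose $D(x,y)=d(x,y)$, where $d(x,y)$ is less than the injectivity radius.
Under (P), Lemma \ref{stab} shows that a minimizing sequence for $D$ has a subsequence converging to a straight line.
Its development is a $\nabla$-geodesic of length $d(x,y)$ from $x$ to $y$.
Under (R), the equality case of Lemma \ref{rough} (i) shows that $k'$ is constant.
In both cases the Riemannian geodesic from $x$ to $y$ is a $\nabla$-geodesic.
If this is so for all nearby pairs, then (T) holds.

Finally assume (P), and suppose that $D$ satisfies the triangle inequality.
Nearby points are joined by a $\nabla$-geodesic of length $d+O(d^2)$.
Using the corresponding straight line, we get $D\le d+O(d^2)$ uniformly near the diagonal.
Subdividing a minimizing geodesic then gives $D\le d$. Hence $D=d$, and (T) holds.
\end{proof}

\subsection{Rough noise at large distances}

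We use the following theorem \cite[Chapter IV, \S7]{kn}.
If a complete Riemannian manifold of dimension at least $2$ has irreducible restricted holonomy,
then its affine holonomy group contains all translations.
In particular, every vector is the end point of the antidevelopment of some piecewise smooth loop at a given point.

\begin{proof}[Proof of Theorem \ref{far}]
In a frame adapted to the product, the development splits. Hence $D^2=d_0^2+(D')^2$,
where $D'$ is the control distance of $M'$. We must show that $D'\asymp\min\{d',(d')^{H+1/2}\}$.

{\it Lower bound.} Let $\bar q=(H+1/2)^{-1}$, which is less than $2$.
By \cite{fggr}, the space $\HH$ embeds continuously in the space of paths of finite $\bar q$-variation.
By Young's estimate, there is $\delta>0$ with the following property: on an interval where the $\bar q$-variation
of $h$ is at most $\delta$, the development moves by at most $C$ times that variation.
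We can cut $[0,1]$ into at most $1+C\|h\|^{\bar q}$ such intervals.
Therefore $d'\le C\max\{\|h\|,\|h\|^{\bar q}\}$ for every $h$ joining the two points.

{\it Upper bound.} Since $D'\le d'$, we may assume $d'\ge1$.
Call a piecewise smooth curve in $M'$ {\it balanced} if its antidevelopment is a closed curve.
This property does not depend on the initial frame. It is preserved by isometries and by concatenation.
Any two points of $M'$ are joined by a balanced curve. Indeed, join them by any curve, and then append a loop
which closes up the antidevelopment. Such a loop exists by the theorem above, applied to each de Rham factor.

The deck group acts on $M$ by isometries, which preserve the splitting. So it acts on $M'$.
Fix $o\in M'$ and a finite symmetric generating set. For each generator $g$, fix a balanced curve from $o$ to $go$.

Let $x',y'\in M'$. Choose deck transformations $g_1,g_2$ which move $(0,o)$ to within a bounded distance of
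$(0,x')$ and $(0,y')$, respectively. By the \v Svarc--Milnor lemma, $g_1^{-1}g_2$ is a word of length at most $Cd'(x',y')$.
Concatenate the corresponding translates of the fixed curves, and add a geodesic of bounded length at each end.
This gives a curve from $x'$ to $y'$ of length at most $Cd'$.

Its antidevelopment $h$ consists of a segment, a sequence of loops at one point, and another segment.
Each of these pieces has bounded length. With the constant speed parametrization,
$\|h\|_\infty\le C$ and ${\rm Lip}(h)\le Cd'$. Lemma \ref{rough} (ii) gives $D'\le C(d')^{H+1/2}$.

Since $H+1/2<1$, it follows that $D\asymp d$ exactly when $M'$ is bounded, that is, compact.
A closed contractible manifold is a point. So if $M$ is contractible and $D=d$, then $M=\R^k$.
Conversely, $D=d$ on $\R^k$ by (\ref{repro}).
\end{proof}

\end{document}
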